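\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sy}{\mathcal S_n}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of partial regularity]{A short proof of partial regularity for fully nonlinear uniformly elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Armstrong, Silvestre and Smart that the singular set of a viscosity solution of a uniformly elliptic equation $F(D^2u)=0$, with $DF$ uniformly continuous, has codimension at least $\ep(n,\lambda,\Lambda)>0$. The main step is to obtain the $W^{2,\ep}$ estimate from a single comparison of volumes under a Lipschitz map. The Krylov--Safonov theory is not needed.
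\end{abstract}

\maketitle

\section{Introduction}\label{I}

This paper concerns the size of the set on which a viscosity solution of the uniformly elliptic equation
\begin{equation}\label{eq}
F(D^2u)=0
\end{equation}
fails to be classical. This set is empty for convex or concave $F$, by the work of Evans~\cite{E} and Krylov~\cite{K}. For general $F$ it can be nonempty, as Nadirashvili, Tkachev and Vl\u{a}du\c{t}~\cite{NTV} showed already in dimension five. Our purpose is to simplify the proof of the following result of Armstrong, Silvestre and Smart~\cite{ASS}. Conditions (F1) and (F2), written out in Section~\ref{P}, say that $F$ is uniformly elliptic with constants $\lambda,\Lambda$ and that $DF$ is uniformly continuous.

\begin{thm}\label{main}
There exists $\ep>0$, depending only on $n$, $\lambda$ and $\Lambda$, with the following property. If $F$ satisfies (F1) and (F2) and $u\in C(\Omega)$ is a viscosity solution of \eqref{eq} in a domain $\Omega\subseteq\R^n$, then there is a set $\Sigma$, closed in $\Omega$ and of Hausdorff dimension at most $n-\ep$, such that $u\in C^{2,\alpha}(\Omega\setminus\Sigma)$ for all $0<\alpha<1$.
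\end{thm}

As in \cite{ASS}, this is an interior result: $C^{2,\alpha}$ is meant locally, and nothing is asserted on $\partial\Omega$. Chu~\cite{Chu} has recently shown that it is false under (F1) alone.

\medskip

The proof in \cite{ASS} has three ingredients: the $C^{1,\alpha}$ estimate, which rests on the Krylov--Safonov theory; Lin's $W^{2,\ep}$ estimate~\cite{L}, applied to $Du$; and Savin's theorem~\cite{S} on flat solutions. The codimension comes from the second. It is proved in \cite{CC,ASS,Le} by combining a measure estimate of ABP type with a localizing barrier and a covering lemma. The simplest proof known to us is Mooney's~\cite{M}, which removes the barrier and the covering. At each step of an induction, Mooney lifts paraboloids from a convex envelope, shows that the resulting contact points are new, and estimates their measure using the Monge--Amp\`ere measure, inf-convolution, Alexandrov's theorem and the area formula. Nascimento and Teixeira~\cite{NT} refine this construction and integrate over the openings to obtain sharp exponents in low dimensions.

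\medskip

We keep the plan of \cite{ASS}, but replace these constructions by the following observation. Let $v$ be a bounded supersolution, and let $\theta(x)$ be the least opening of a paraboloid touching $v$ from below at $x$. Fix $t$, and send each point of $\{\theta\le t\}\subseteq B_1$ to the vertex of its touching paraboloid of opening $t$. The image is all of $B_1$ except for a thin boundary layer. The map must therefore expand volume enough to make up for the missing set $\{\theta>t\}$. But its Lipschitz constant on $\{\theta\le s\}$ is only $1+Cs/t$. Hence
\begin{equation}\label{idea}
|\{\theta>t\}|\le \frac Ct\int_{\{\theta\le t\}}\theta\,dx+\frac C{\sqrt t}.
\end{equation}
This is a differential inequality for $\int\min\{\theta,t\}\,dx$, and it gives $|\{\theta>t\}|\le Ct^{-\ep}$. There is no envelope, covering or induction, and $v$ is neither regularized nor differentiated. The equation is used once, through an explicit test function.

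The other two ingredients are also reduced. By working with difference quotients we need only a Lipschitz bound in place of the $C^{1,\alpha}$ estimate. For flat solutions we use the compactness argument of \cite{S,ASS}, but measure the distance to \emph{all} quadratic polynomials, in the manner of Campanato~\cite{Cam}. The polynomials then need not be corrected to solve the equation, nor tracked from one scale to the next.

\medskip

The comparison of contact points with vertices goes back to Cabr\'e~\cite{Cab} and Savin~\cite{S}; related comparisons have lately been applied to other problems in \cite{Cas,HM}. A boundary layer of width $t^{-1/2}$ appears in \cite{M}, and the passage from \eqref{idea} to a power decay is of the kind familiar from Gehring's lemma~\cite{G}. What we believe to be new is the direct derivation of \eqref{idea}, and with it of the $W^{2,\ep}$ estimate.

\medskip

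Section~\ref{P} lists the results we quote. We prove the $W^{2,\ep}$ estimate in Section~\ref{W2}, the regularity of flat solutions in Section~\ref{FL}, and Theorem~\ref{main} in Section~\ref{PR}.

\section{Preliminaries}\label{P}

\subsection*{Notation and hypotheses}
We write $\Sy$ for the symmetric $n\times n$ matrices, $B(x,r)$ for an open ball, $B_r:=B(0,r)$, and $|A|$ for the Lebesgue (outer) measure of a set $A$. The conditions on $F:\Sy\to\R$ are as follows.
\begin{enumerate}
\item[(F1)] There are $0<\lambda\le\Lambda$ such that, for all $M,N\in\Sy$ with $N\ge0$,
\[
\lambda\tr N\le F(M)-F(M+N)\le\Lambda\tr N.
\]
\item[(F2)] $F\in C^1$, and $|DF(M)-DF(N)|\le\omega(|M-N|)$ for a modulus of continuity $\omega$ and all $M,N\in\Sy$.
\end{enumerate}
Splitting a matrix into its positive and negative parts shows that (F1) is equivalent to the formulation by Pucci operators in \cite{ASS}. Solutions are always viscosity solutions. The letter $C$ stands for positive constants depending only on $n$, $\lambda$ and $\Lambda$, and never on $\omega$. Note that the rescaling $u\mapsto r^{-2}u(x+r\,\cdot)$ preserves \eqref{eq}.

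\subsection*{Standard results}
We quote two consequences of the maximum principle for viscosity solutions. Both assume only (F1), and both are also used in \cite{ASS}. The first is contained in \cite[Corollary 5.7]{CC}, and has a direct proof by the method of Ishii and Lions \cite[Section VII]{IL}.

\begin{prop}\label{lip}
If $u\in C(\overline B_1)$ solves \eqref{eq} in $B_1$, then $u$ is Lipschitz in $B_{1/2}$ with constant at most $C(\sup_{B_1}|u|+|F(0)|)$.
\end{prop}

The second is \cite[Proposition 5.5]{CC}, which places the increments of a solution in a Pucci class. In the normalization of \cite{CC}, this class is $S(\lambda/n,n\Lambda)$.

\begin{prop}\label{diff}
Let $u$ solve \eqref{eq} in $\Omega$, let $h\in\R^n$, and let $v=\pm(u(\cdot+h)-u)$ in $\Omega\cap(\Omega-h)$. If $\varphi$ is smooth and $v-\varphi$ has a local minimum at $z$, then the eigenvalues $\mu_i$ of $D^2\varphi(z)$ satisfy $\frac\lambda n\sum_i\mu_i^+\le n\Lambda\sum_i\mu_i^-$.
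\end{prop}

Put $\kappa:=n^3\Lambda/\lambda$. All we use about such a function $v$, or a positive multiple of it, is that for smooth $\varphi$ and $s>0$,
\begin{equation}\label{super}
\begin{gathered}
\text{if $v-\varphi$ has a local minimum at $z$ and } D^2\varphi(z)\ge-sI,\\
\text{then } D^2\varphi(z)\le\kappa sI.
\end{gathered}
\end{equation}

We also use the stability of viscosity solutions under locally uniform limits \cite[Proposition 2.9]{CC}, interior estimates for harmonic functions, and two facts about Lipschitz maps \cite{EG}: they are differentiable almost everywhere, and
\begin{equation}\label{vol}
|\Phi(A)|\le K^n|A|\qquad\text{if $A\subseteq\R^n$ and $\Phi:A\to\R^n$ is $K$-Lipschitz.}
\end{equation}

\section{The $W^{2,\ep}$ estimate}\label{W2}

In this section, $v\in C(\overline B_5)$ is a function with $|v|\le1$ which satisfies \eqref{super} in $B_5$. For $t\ge1$ and $x\in B_1$, we call $p\in\R^n$ a \emph{$t$-slope} of $v$ at $x$ if
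\begin{equation}\label{slope}
v(z)\ge v(x)+p\cdot(z-x)-\tfrac t2|z-x|^2\qquad\text{for all } z\in\overline B_5.
\end{equation}
A $t$-slope is also a $t'$-slope for $t'\ge t$. Define
\[
\theta(x)=\theta[v](x):=\inf\{t\ge1: v\text{ has a $t$-slope at }x\}\in[1,\infty],\qquad x\in B_1.
\]
Taking $z=x+2p/|p|$ in \eqref{slope} shows that $|p|\le 1+t\le2t$. We may therefore pass to limits in \eqref{slope}. Thus the infimum is attained when finite, and the sets $\{\theta\le t\}$ are closed in $B_1$.

\begin{prop}\label{w2ep}
There exists $\ep\in(0,1)$, depending only on $n$ and $\kappa$, such that
\[
|\{x\in B_1:\theta(x)>t\}|\le Ct^{-\ep}\qquad\text{for all } t>0.
\]
\end{prop}

Condition \eqref{super} enters only through the next lemma, a two-point version of the $C^{1,1}$ bound for convex envelopes in \cite[Lemma 3.3]{CC}; for the case $x=y$, compare \cite[Lemma 3.1]{M}. Two paraboloids below $v$ form a convex corner, and we test $v$ with a smoothing of such a corner.

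\begin{lem}\label{two}
If $p$ and $q$ are $t$-slopes of $v$ at points $x$ and $y$ of $B_1$, then
\[
|p-q|\le Lt|x-y|,\qquad\text{where } L:=60\kappa+61.
\]
\end{lem}

\begin{proof}
Let $P,Q\le v$ be the paraboloids given by \eqref{slope} at $x$ and $y$. Then $Q-P$ is affine, with gradient $b:=q-p+t(y-x)$, and $|b|\le6t$. It suffices to prove that $|b|\le60(\kappa+1)td$ whenever $|x-y|<d<2$. We may assume $b\ne0$. Set $e:=b/|b|$ and $\sigma(z):=e\cdot(z-x)/d$. Since $Q(y)=v(y)\ge P(y)$, we have $(Q-P)(z)\ge b\cdot(z-y)\ge|b|d\,(\sigma(z)-1)$. Hence
\begin{equation}\label{corner}
v-P\ge|b|d\,(\sigma-1)^+\qquad\text{in }\overline B_5.
\end{equation}
The function $\chi(s):=\log\frac{1+\exp s}2$ satisfies $\chi(0)=0$ and $0<\chi'<1$, and $\chi''\ge\frac1{10}$ on $[0,2]$. Define
\[
\varphi(z):=P(z)-t|z-x|^2+\tfrac12|b|d\,\chi(\sigma(z)),
\]
and let $z$ minimize $v-\varphi$ over $\overline B_5$. The minimum is at most $(v-\varphi)(x)=0$, so by \eqref{corner},
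\[
|b|d\,(\sigma(z)-1)^++t|z-x|^2\le\tfrac12|b|d\,\chi(\sigma(z)).
\]
The right side must be nonnegative, so $\sigma(z)\ge0$ and $\chi(\sigma(z))\le\sigma(z)$. The first term on the left now gives $\sigma(z)\le2$. The second gives $|z-x|^2\le|b|d/t\le12$, so that $z\in B_5$. At this point,
\[
D^2\varphi(z)=-3tI+\frac{|b|}{2d}\,\chi''(\sigma(z))\,e\otimes e\ge-3tI.
\]
By \eqref{super}, we conclude that $-3t+|b|/(20d)\le3\kappa t$.
\end{proof}

Taking $x=y$, we see that $v$ has exactly one slope $p(x)$ at each point where $\theta$ is finite. The lemma says that $p$ is $Ls$-Lipschitz on $\{\theta\le s\}$ for every $s>0$, this set being empty if $s<1$.

\begin{proof}[Proof of Proposition~\ref{w2ep}]
We may assume $t\ge1$. Write
\[
m(t):=|\{\theta>t\}|,\qquad J(t):=\int_{\{\theta\le t\}}\theta\,dx,\qquad a:=2n|B_1|,\qquad N:=2(1+L)^n.
\]
We bound from both sides the measure of the image $V$ of the vertex map
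\[
\Phi:\{\theta\le t\}\to\R^n,\qquad \Phi(x):=x+p(x)/t.
\]

Suppose that $|y|<1-2/\sqrt t$, and let $x$ minimize $v+\frac t2|\cdot-y|^2$ over $\overline B_5$. Comparison with the value at $y$ gives $|x-y|\le2/\sqrt t$, so $x\in B_1$. Minimality says precisely that $t(y-x)$ is a $t$-slope at $x$. Thus $y=\Phi(x)\in V$, and by Bernoulli's inequality,
\[
|V|\ge|B_1|-a/\sqrt t.
\]

Next, split $\{\theta\le t\}$ into the sets $A_j:=\{2^{-j-1}t<\theta\le2^{-j}t\}$, $j\ge0$. On $A_j$ the map $\Phi$ is Lipschitz with constant $1+2^{-j}L$, and
\[
(1+2^{-j}L)^n\le1+2^{-j}(1+L)^n\le1+N\theta/t\qquad\text{on } A_j.
\]
Applying \eqref{vol} to each $A_j$ and summing, we obtain
\[
|V|\le|B_1|-m(t)+NJ(t)/t.
\]
The two bounds together give \eqref{idea}, in the form
\begin{equation}\label{key}
t\,m(t)\le NJ(t)+a\sqrt t\qquad\text{for all } t\ge1.
\end{equation}

To integrate this, consider the locally Lipschitz function
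\[
g(t):=\int_{B_1}\min\{\theta,t\}\,dx+2a\sqrt t=J(t)+t\,m(t)+2a\sqrt t.
\]
The integral equals $\int_0^tm(s)\,ds$. Hence, by \eqref{key} and $N\ge2$, for almost every $t\ge1$,
\[
tg'=tm+a\sqrt t\le N(J+a\sqrt t)=N(g-tg').
\]
That is, $tg'\le(1-\ep)g$ with $\ep:=1/(N+1)$. It follows that $t\,m(t)\le g(t)\le g(1)\,t^{1-\ep}$, and $g(1)=(4n+1)|B_1|$.
\end{proof}

\section{$C^{2,\alpha}$ regularity of flat solutions}\label{FL}

From now on, $F$ satisfies (F1) and (F2), and $u$ solves \eqref{eq} in $\Omega$. For $\overline B(x,r)\subseteq\Omega$, set
\[
E(x,r)=E_u(x,r):=r^{-2}\min_P\sup_{B(x,r)}|u-P|,
\]
where $P$ ranges over all polynomials of degree at most two. From the definition,
\begin{equation}\label{mono}
E(y,\rho)\le(r/\rho)^2E(x,r)\qquad\text{if } B(y,\rho)\subseteq B(x,r).
\end{equation}
We need the following version of Savin's theorem.

\begin{prop}\label{flat}
For each $0<\alpha<1$ there exists $\delta_\alpha>0$, depending only on $n$, $\lambda$, $\Lambda$, $\omega$ and $\alpha$, such that $u\in C^{2,\alpha}(B(x,r))$ whenever $E(x,2r)\le\delta_\alpha$.
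\end{prop}

It rests on the decay of $E$ across one scale, which is the only place where (F2) is used.

\begin{lem}\label{decay}
For each $0<\alpha<1$ there exist $0<\eta<\frac14$ and $\delta>0$, depending only on $n$, $\lambda$, $\Lambda$, $\omega$ and $\alpha$, such that $E(x,\eta r)\le\eta^\alpha E(x,r)$ whenever $E(x,r)\le\delta$.
\end{lem}

\begin{proof}
Fix $\eta\in(0,\frac14)$ with $C_0\eta<\eta^\alpha$, where $C_0=C_0(n,\lambda,\Lambda)$ appears below. If no $\delta$ works, then after rescaling there are operators $F_k$ satisfying (F1) and (F2) with the same $\lambda,\Lambda,\omega$, and solutions $u_k\in C(\overline B_1)$ of $F_k(D^2u_k)=0$, such that
\[
E_k:=E_{u_k}(0,1)\to0\qquad\text{and}\qquad E_{u_k}(0,\eta)>\eta^\alpha E_k.
\]
By \eqref{mono}, $E_k>0$. Let $P_k$ attain the minimum defining $E_k$. Then $w_k:=(u_k-P_k)/E_k$ satisfies $|w_k|\le1$ and
\[
G_k(D^2w_k)=0\quad\text{in }B_1,\qquad\text{where}\quad G_k(M):=F_k(D^2P_k+E_kM)/E_k.
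\]
The operator $G_k$ satisfies (F1). Moreover, the matrix $A_k:=-DF_k(D^2P_k)$ lies between $\lambda I$ and $\Lambda I$, and by (F2),
\[
|G_k(M)-G_k(0)+\tr(A_kM)|\le|M|\,\omega(E_k|M|).
\]
Since $|w_k|\le1$, the function $w_k+3|x|^2$ has an interior minimum and $w_k-3|x|^2$ has an interior maximum. Therefore $G_k(6I)\le0\le G_k(-6I)$, and (F1) gives $|G_k(0)|\le6n\Lambda$.

By Proposition~\ref{lip}, we may pass to a subsequence along which $w_k\to w$ uniformly in $B_{1/2}$, $A_k\to A$ and $G_k(0)\to c$. By stability, $\tr(AD^2w)=c$ in $B_{1/2}$. Thus $w-c|x|^2/(2\tr A)$ is bounded by $C$ and is harmonic after a linear change of variables. Consequently $|D^3w|\le C$ in $B_{1/4}$, and the second-order Taylor polynomial $Q$ of $w$ at the origin satisfies $\sup_{B_\eta}|w-Q|\le C_0\eta^3$, with $C_0$ independent of $\eta$. Using $P_k+E_kQ$ as a competitor, we reach the contradiction
\[
\eta^\alpha\le\limsup_{k\to\infty}\frac{E_{u_k}(0,\eta)}{E_k}\le\eta^{-2}\sup_{B_\eta}|w-Q|\le C_0\eta.\qedhere
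\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flat}]
Take $\delta_\alpha:=\delta/4$, and rescale so that $B(x,r)=B_1$. For $y\in B_1$ we have $E(y,1)\le\delta$ by \eqref{mono}, hence $E(y,\eta^k)\le\eta^{k\alpha}\delta$ for all $k\ge0$ by Lemma~\ref{decay}. Using \eqref{mono} again, with $K:=\eta^{-3}\delta$,
\[
E(y,\rho)\le K\rho^\alpha\qquad\text{for all } y\in B_1,\ 0<\rho\le1.
\]
This is Campanato's criterion for $C^{2,\alpha}$ regularity, and we recall why it suffices. Let $u_\rho:=u*\zeta_\rho$, where $\zeta_\rho$ is a standard mollifier supported in $B_\rho$. Mollification does not change the Hessian of a quadratic polynomial. Subtracting from $u$ the optimal polynomial for $B(y,\rho)$ and differentiating the mollifier, we therefore find
\[
|D^2u_\rho(y)-D^2u_{\rho/2}(y)|+\rho\,|D^3u_\rho(y)|\le CE(y,\rho)\le CK\rho^\alpha.
\]
Hence $D^2u_\rho$ converges uniformly in $B_1$ along $\rho=2^{-k}$. So $u\in C^2(B_1)$, and $|D^2u-D^2u_\rho|\le K'\rho^\alpha$ for these $\rho$ and some constant $K'$. Given distinct $y,y'\in B_1$, choose $\rho=2^{-k}$ with $\rho\le|y-y'|<2\rho$. Then
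\[
|D^2u(y)-D^2u(y')|\le2K'\rho^\alpha+CK\rho^{\alpha-1}|y-y'|\le2(K'+CK)|y-y'|^\alpha.\qedhere
\]
\end{proof}

\section{Partial regularity}\label{PR}

Applied to the difference quotients of $u$, Proposition~\ref{w2ep} shows that $E$ is small on most small balls. This takes the place of the $W^{3,\ep}$ estimate of \cite{CS,ASS}. Recall that $u$ is locally Lipschitz, by Proposition~\ref{lip}.

\begin{lem}\label{w3}
Suppose that $\overline B_6\subseteq\Omega$, and let $S>0$ be a Lipschitz constant for $u$ on $\overline B_6$. There is a measurable function $\theta_*:B_1\to[1,\infty]$ such that $|\{\theta_*>t\}|\le Ct^{-\ep}$ for all $t>0$, and
\[
E(x,r)\le CSr\,\theta_*(z)\qquad\text{whenever } z\in B(x,r)\subseteq B_1.
\]
\end{lem}

\begin{proof}
For integers $k\ge1$, let $U_k:\overline B_5\to\R^n$ have components $U_k^i:=k\,(u(\cdot+e_i/k)-u)$. By Proposition~\ref{diff}, the functions $\pm U_k^i/S$ satisfy the hypotheses of Section~\ref{W2}. Define
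\[
\theta_*:=\liminf_{k\to\infty}\ \max_{i,\pm}\ \theta[\pm U_k^i/S].
\]
The measure bound follows from Proposition~\ref{w2ep} and Fatou's lemma.

Suppose that $\theta_*(z)<t<\infty$. For infinitely many $k$, all of the functions $\pm U_k^i/S$ have $t$-slopes at $z$. Adding the inequalities \eqref{slope} for $U_k^i/S$ and $-U_k^i/S$ shows that their slopes are opposite. Thus there is an affine map $\ell_k$ with
\[
|U_k(y)-\ell_k(y)|\le CSt\,|y-z|^2\qquad\text{for all } y\in B_1.
\]
The $\ell_k$ are uniformly bounded on $B_1$, so a subsequence converges to an affine map $\ell$. Since $U_k\to Du$ almost everywhere, $|Du(y)-\ell(y)|\le CSt|y-z|^2$ for almost every $y\in B_1$. Integrating along almost every ray from $z$ and using continuity, we get
\[
\Big|u(y)-u(z)-\int_0^1\ell\big(z+s(y-z)\big)\cdot(y-z)\,ds\Big|\le CSt\,|y-z|^3\qquad\text{for all } y\in B_1.
\]
The integral is a polynomial in $y$ of degree at most two, and $|y-z|\le2r$ for $y\in B(x,r)$. Hence $E(x,r)\le CSrt$, and we let $t\downarrow\theta_*(z)$.
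\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Sigma$ be the set of points of $\Omega$ having no neighborhood in which $u$ is $C^2$. It is closed in $\Omega$. If $x\in\Omega\setminus\Sigma$, then $E(x,r)\to0$ as $r\to0$ by Taylor's theorem. By Proposition~\ref{flat}, it follows that $u\in C^{2,\alpha}(\Omega\setminus\Sigma)$ for every $0<\alpha<1$. The same proposition shows that, with $\delta:=\delta_{1/2}$,
\begin{equation}\label{notflat}
E(x,r)>\delta\qquad\text{whenever } x\in\Sigma\text{ and }\overline B(x,r)\subseteq\Omega.
\end{equation}

Countably many balls $B(x_0,\rho/2)$ with $\overline B(x_0,6\rho)\subseteq\Omega$ cover $\Omega$. After rescaling, it is therefore enough to bound the dimension of $\Sigma\cap B_{1/2}$ in the setting of Lemma~\ref{w3}. Given $0<r<\frac12$, take a maximal family of disjoint balls $B(x_1,r),\dots,B(x_m,r)$ with centers in $\Sigma\cap B_{1/2}$. By \eqref{notflat} and Lemma~\ref{w3}, we have $\theta_*>\delta/(CSr)$ throughout each of them, and so
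\[
m\,|B_r|\le C(Sr/\delta)^\ep.
\]
By maximality, the balls $B(x_i,2r)$ cover $\Sigma\cap B_{1/2}$, and we have just shown that $m(2r)^{n-\ep}\le C(S/\delta)^\ep$. Letting $r\to0$ gives $\mathcal H^{n-\ep}(\Sigma\cap B_{1/2})<\infty$. The exponent $\ep$ is that of Proposition~\ref{w2ep}, which depends only on $n$, $\lambda$ and $\Lambda$.
\end{proof}

\begin{remark}
The proof gives $\ep=\big(1+2(60\kappa+62)^n\big)^{-1}\ge c(n)(\lambda/\Lambda)^n$. We have not tried to optimize this value, and the longer arguments of \cite{M,NT} give the better order $(\lambda/\Lambda)^{n-1}$. Sections~\ref{FL} and~\ref{PR} apply unchanged with any exponent for which the estimate of Proposition~\ref{w2ep} holds for the difference quotients of $u$.
\end{remark}

\end{document}
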